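\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{questions}[proposition]{Questions}
\newcommand{\Skip}{\operatorname{Skip}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Moves relating C-complexes with few clasps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis, Martin and Otto proved that five moves relate any two C-complexes for a colored link. We bound the number of clasps needed along the way. With two colors, C-complexes having at most $c\geq1$ clasps are related through C-complexes having at most $c+2$, and this is sharp. With more colors no additive bound holds, and we prove a linear one. We also answer the four questions of Davis, Martin and Otto on the skip the clasps link. In particular, Cimasoni's original four moves leave infinitely many equivalence classes for every link with at least two colors.
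\end{abstract}
\maketitle

\section{Introduction and statement of results}

The components of a link seldom bound disjoint Seifert surfaces, but they always bound surfaces that meet only in clasps. Such a union is a \emph{C-complex}. Cooper \cite{Co} introduced these for two-component links, and Cimasoni \cite{Ci} extended them to colored links. They have been used to construct the Conway potential function \cite{Ci}, multivariable signatures \cite{CF} and, recently, algebraic concordance groups of links \cite{Si}.

An \emph{$n$-colored link} is an oriented link in $S^3$ divided into nonempty sublinks, $L=L_1\cup\dots\cup L_n$. Isotopies preserve colors and orientations. We assume $n\geq2$ throughout. The constructions above rest on the following theorem, whose moves are described in Section~\ref{sec:skip}.

\begin{theorem}[{\cite[Theorem 1.3]{DMO}}]\label{thm:DMO}
Two C-complexes for isotopic colored links are related by finitely many of the following moves and their inverses:
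\begin{enumerate}[label=(T\arabic*),start=0]
\item ambient isotopy;
\item attaching a handle to one surface;
\item creating a ribbon intersection and splitting it by a push along an arc;
\item passing through a clasp;
\item changing the arc along which a ribbon intersection is split.
\end{enumerate}
\end{theorem}

The first four moves are Cimasoni's, and \cite{DMO} shows by example that (T4) is needed too. See \cite{Ka} for related earlier work, and \cite[Lemma A.1]{CS} for a version in which the complexes stay totally connected. The proof in \cite{DMO} follows an arbitrary isotopy of the surfaces and adds clasps whenever an unwanted intersection appears, so it gives no bound on the intermediate complexes. Our main theorem gives one, independent of the link.

Let $c(F)$ be the number of clasps of $F$. Write $F\sim_N F'$ if $F$ and $F'$ are related by (T0)--(T4) through C-complexes with at most $N$ clasps.

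\begin{theorem}\label{thm:main}
Let $F$ and $F'$ be C-complexes for isotopic $n$-colored links, and let $c=\max\{c(F),c(F')\}$.
\begin{enumerate}[label=(\alph*)]
\item If $n=2$ and $c\geq1$, then $F\sim_{c+2}F'$. If $n=2$ and $c=0$, then $F\sim_4F'$.
\item If $n\geq3$, then $F\sim_{C_n(c+1)}F'$, where $C_n$ depends only on $n$.
\end{enumerate}
\end{theorem}

The proof does not use Theorem~\ref{thm:DMO}. For two colors it follows that one stabilization is enough.

\begin{corollary}\label{cor:one}
Let $F$ and $F'$ be C-complexes for a $2$-colored link with $c(F)=c(F')\geq1$. After a single (T2) move on each, they are related by (T0), (T1) and (T4) alone.
\end{corollary}

One would like the bound of (a) to hold for every $n$. In fact no bound of the form $c+\text{constant}$ holds once $n\geq3$, and the least possible excess over $c$ grows linearly in the worst case.

\begin{theorem}\label{thm:sharp}
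\begin{enumerate}[label=(\alph*)]
\item For every $c\geq3$, some two-component link bounds C-complexes $F,F'$ with $c$ clasps each and $F\not\sim_{c+1}F'$.
\item For every $n\geq3$ and $m\geq1$, some $n$-colored link bounds C-complexes $F,F'$ with $6m$ clasps each such that $F\sim_NF'$ implies $N\geq\sqrt{42}\,m$.
\end{enumerate}
\end{theorem}

We also determine how widely (T4) is needed. The examples of \cite{DMO} are detected by a link $\Skip(F)$ that is invariant under (T0)--(T3). Let $\Skip(L)$ be the set of links $\Skip(F)$, as $F$ ranges over the C-complexes for $L$. Call $J$ a \emph{colored boundary link} if it bounds a C-complex without clasps.

\begin{theorem}\label{thm:skip}
For every $n$-colored link $L$, the set $\Skip(L)$ consists of exactly the colored boundary links $J$ with $J_i$ isotopic to $L_i$ for all $i$, and it is infinite. For each such $J$, the C-complexes $F$ for $L$ with $\Skip(F)=J$ fall into infinitely many classes under (T0)--(T3).
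\end{theorem}

This answers all of \cite[Questions 2.4]{DMO}. The set $\Skip(L)$ always contains a split link. It contains every colored boundary link with the right sublinks. It is never a single link when $n\geq 2$. Finally, $\Skip(F)$ does not determine $F$ up to (T0)--(T3).

\subsection{Outline of paper}
Section~\ref{sec:skip} describes the moves and proves Theorem~\ref{thm:skip}. Section~\ref{sec:sharp} proves Corollary~\ref{cor:one} and Theorem~\ref{thm:sharp}, assuming the results of Section~\ref{sec:proof}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{C-complexes and counterexamples for every link}\label{sec:skip}

\begin{definition}
A \emph{C-complex} for $L$ is a union $F=F_1\cup\dots\cup F_n$ of transverse compact oriented surfaces in $S^3$, with $\partial F_i=L_i$, no closed components and no triple points, such that every component of $F_i\cap F_j$ is a \emph{clasp}, that is, an arc from $L_i$ to $L_j$.
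\end{definition}

An arc of $F_i\cap F_j$ with both ends on $L_j$ will be called a \emph{$j$-ribbon}. To split it, choose an arc in $F_i$ from $L_i$ to an interior point of the ribbon, otherwise missing all intersections, and delete a thin neighborhood of that arc from $F_i$. This is the \emph{push along an arc}. It turns the ribbon into two clasps of opposite signs.

The move (T2) pushes a finger from the boundary of $F_j$ through $F_i$ and splits the new ribbon. The move (T4) passes between two splittings of one ribbon. For (T3), take three distinct colors and a ball in which a finger of $F_i$, coming from the left, clasps a finger of $F_k$, coming from the right. A sheet of $F_j$ crosses the left finger in a ribbon, which is split along an arc in $F_j$. The move places this sheet to the right of the clasp, so that it crosses the other finger instead.

Following \cite{MM}, each component $K$ of $L$ has a cyclic word $w_K$, with a letter $x_j^{\pm1}$ for each crossing of $K$ through a surface $F_j$ of another color. The moves (T2) and (T4) only insert or delete cancelling pairs of letters. Apart from changing a cancelling pair on $L_j$, the move (T3) makes the substitutions
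\begin{equation}\label{eq:T3}
x_j^{\epsilon}x_k^{\eta}x_j^{-\epsilon}\mapsto x_k^{\eta}\ \text{ on }L_i,
\qquad
x_i^{\eta}\mapsto x_j^{-\epsilon}x_i^{\eta}x_j^{\epsilon}\ \text{ on }L_k .
\end{equation}

Deleting a neighborhood of every clasp from $F$ leaves disjoint surfaces $S=S_1\sqcup\dots\sqcup S_n$, the \emph{skeleton} of $F$. Its boundary is the link $\Skip(F)$ of \cite{DMO}. Thus $\Skip(F)$ is a colored boundary link whose sublink of color $i$ is isotopic to $L_i$.

To reverse this construction we use the simplest claspers of \cite{Ha}. A \emph{chord} on a colored link $J$ is an arc joining components of different colors, with a framing and a sign that specify a crossing change along it. Write $J^C$ for the result of the crossing changes along a set $C$ of disjoint chords. Suppose that $J=\partial S$ and the interiors of the chords miss $S$. Adding a finger to $S$ along each chord then gives a C-complex for $J^C$, with skeleton $S$ and one clasp per chord. In these terms (T2) adds two parallel chords of opposite signs.

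\begin{lemma}\label{lem:chord}
Let $S$ be a union of disjoint Seifert surfaces for $J$, and let a chord $\gamma\in C$ cross $S_k$ at $p$. Let $\alpha\subset S_k$ be an arc from $p$ to $J_k$ that otherwise misses the chords, and let $\ell\neq k$ be the color of an end of $\gamma$. Without changing $J^C$, one can replace $\gamma$ by three chords $\gamma',\delta,\delta'$, each crossing $S$ fewer times than $\gamma$. The chord $\gamma'$ has the same feet as $\gamma$. The chords $\delta,\delta'$ have adjacent feet on $J_k$ at the end of $\alpha$, and their feet on $J_\ell$ lie immediately on either side of that of $\gamma'$.
\end{lemma}

\begin{proof}
Push $\gamma$ along $\alpha$ and off the edge of $S_k$ to obtain $\gamma'$. This passes the chord through $J_k$ once. Perform the crossing change along $\gamma'$ using a finger of $J_\ell$. We recover $J^C$ by passing $J_k$ back through the two strands of this finger. These are crossing changes along two short chords that miss $S$. Slide their feet down the two strands to the base of the finger. The resulting chords $\delta,\delta'$ run parallel to part of $\gamma'$.
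\end{proof}

\begin{proposition}\label{prop:realize}
Let $S_1,\dots,S_n$ be disjoint Seifert surfaces with $\partial S_i$ isotopic to $L_i$. Then $L$ bounds a C-complex with skeleton isotopic to $S$.
\end{proposition}

\begin{proof}
Let $J=\partial S$, and choose an isotopy from each $J_i$ to $L_i$. Generically, different colors cross at finitely many times. Carry a short chord at each crossing back to time $0$, keeping it off the earlier ones by general position. This gives $L\cong J^C$. Let $m(\gamma)$ count the crossings of a chord $\gamma$ with $S$. The ends of $\gamma$ have different colors, so Lemma~\ref{lem:chord} applies whenever $m(\gamma)>0$. It lowers $\sum_\gamma4^{m(\gamma)}$. After finitely many applications all chords miss $S$.
\end{proof}

Next we need an invariant that sees more than the skeleton. The \emph{Gauss diagram} of $F$ consists of the oriented circles $L_1\cup L_2$, with the endpoints and sign of each clasp of $F_1\cap F_2$. A \emph{reduction} deletes two clasps of opposite signs that are adjacent on both $L_1$ and $L_2$.

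\begin{lemma}\label{lem:r}
The number $r(F)$ of clasps left when no further reduction is possible is well defined, and is invariant under (T0)--(T3).
\end{lemma}

\begin{proof}
We use the usual argument for second Reidemeister moves. Reductions of disjoint pairs commute. If both $\{a,b\}$ and $\{b,a'\}$ can be deleted, then $b$ lies between $a$ and $a'$ on both circles, and $a,a'$ have the same sign. The two reductions therefore give isomorphic diagrams. By induction, the fully reduced diagram is unique. The moves (T0) and (T1) preserve the Gauss diagram. The move (T2) changes it by at most one inverse reduction. If we keep only two of the colors, (T3) becomes an isotopy, a (T2) move or an inverse (T2) move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skip}]
The description of $\Skip(L)$ follows from Proposition~\ref{prop:realize}. To see that it is infinite, take the Bing double of a hyperbolic knot $K$, which is a boundary link with unknotted components. Form connected sums of its components with $L_1$ and $L_2$, and add $L_3,\dots,L_n$ as split sublinks. The result lies in $\Skip(L)$, and one of its two-component sublinks has the exterior of $K$ as a JSJ piece. A given link arises in this way from only finitely many $K$.

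Now fix $J=\partial S$ in $\Skip(L)$, and chords missing $S$ with $J^C\cong L$. Choose intervals $I_1\subset J_1$ and $I_2\subset J_2$ free of feet, and let $m\geq5$. Use (T2) to add pairs of chords $\{a_t,b_t\}$ from $I_1$ to $I_2$, in the order $t=1,\dots,m$ on both intervals. Name them so that $a_t$ precedes $b_t$ on $I_2$.

Swing the end of $a_t$ once around $J_1$. This isotopy makes it cross $S_1$ once. Apply Lemma~\ref{lem:chord} with $k=1$ and $\ell=2$, obtaining new chords $d_t,d_t'$. All chords now miss $S$, and $I_2$ reads
\[
d_1a_1d_1'b_1\ d_2a_2d_2'b_2\ \cdots\ d_ma_md_m'b_m .
\]
Choose the arcs $\alpha$ so that on $I_1$ the pairs $\{d_t,d_t'\}$ come after all the $a_t$ and $b_t$, in the order $t=3,1,2,5,6,\dots,m,4$. We obtain a C-complex $F^{(m)}$ for $L$ with skeleton $S$.

Read both intervals cyclically. Any two neighbors on $I_2$ consist of an $a$ or $b$ and a $d$ or $d'$, with indices differing by at most $1$ modulo $m$. The only neighbors of this mixed kind on $I_1$ have indices $(m,3)$ and $(4,1)$. So no two of the $4m$ new clasps are neighbors on both intervals. Moreover, none of them is first or last on both intervals, as it would have to be in order to cancel against an old clasp. Hence no sequence of reductions deletes a new clasp, and $r(F^{(m)})\geq4m$. Lemma~\ref{lem:r} completes the proof.
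\end{proof}

\section{One stabilization, and sharpness of the bounds}\label{sec:sharp}

This section uses the terminology and results of Section~\ref{sec:proof}.

\subsection{Two colors}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
We first show that all results of one (T2) move on a C-complex $E$ are related by (T0), (T1) and (T4). The move inserts a cancelling pair of letters at some $y\in L_2$ and another at some $z\in L_1$. Add to $E_1$ a small sphere centered at $y$, oriented so as to produce the first pair. The result of the move is a resolution of this system: join the sphere to $E_1$ by a handle, and cut along a tether running over the handle. By Lemma~\ref{lem:res}, its class depends only on the pair at $y$. By symmetry it depends only on the pair at $z$. Every combination of pairs occurs, because $S^3-E$ is connected and the tether may approach the ribbon from either side. So the class depends on neither.

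Now take a sequence from $F$ to $F'$ with at most $c+2$ clasps, and use (T2) to bring each of its terms up to $c+2$ clasps. These extra moves can be placed away from any given (T1) or (T4) move, and by the first paragraph their location does not matter. The new sequence therefore needs only (T0), (T1) and (T4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $F$ consist of two discs with $c$ positive clasps, in the same cyclic order on $L_1$ and $L_2$. A band move between two clasps exchanges their endpoints on $L_2$. It gives a C-complex $F'$ with $c$ positive clasps, whose two cyclic orders differ since $c\geq3$. So (T0) and (T1) do not suffice. Both (T4) and the inverse of (T2) require a negative clasp, and (T3) requires three colors. The first other move must therefore be (T2), which gives $c+2$ clasps.
\end{proof}

\subsection{More colors}

We use the interpretation of the Mellor--Melvin formula \cite{MM} as an area, due to \cite{AADG}. Our starting complex has the same words as the clasp-minimizing examples of \cite{DLPP}. We show that moving its area from one component to another must cost extra clasps.

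\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
First let $n=3$. Take disjoint Seifert surfaces for a split link with $J_1=K\cup K'$, where $K$ is an unknot and $K'$ a trefoil, and with $J_2,J_3$ unknots. Add $6m$ chords so that the resulting C-complex $F$ has $w_{K'}$ empty and
\[
w_K=x_2^mx_3^mx_2^{-m}x_3^{-m},\quad
w_{L_2}=x_3^mx_1^mx_3^{-m}x_1^{-m},\quad
w_{L_3}=x_1^mx_2^mx_1^{-m}x_2^{-m}.
\]

The same link bounds a C-complex $F'$ with the words of $K$ and $K'$ exchanged. To see this, reduce $w_K$ to the empty word by commutations and cancellations, and then grow it on $K'$ by the reverse steps. Extend these boundary data to a homotopy that is constant near a rose. The events cancel in sign, so the triple points at the end of the homotopy cancel algebraically. Lemma~\ref{lem:whitney} removes them. A tightening of the resulting system has only clasps, since $p_{ij}=p_{ji}$ for all $i,j$. Let $F'$ be its resolution. For $n>3$, add split discs to both complexes and ignore the extra colors in what follows.

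In any C-complex for this link, the word on a component $Q$ of color $i$ describes a closed lattice path. Put $A_Q=\oint x_j\,dx_k$, where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. By \eqref{eq:T3}, every move preserves $\sum_QA_Q=3m^2$ and changes $A_K-A_{K'}$ by at most $1$. No isotopy exchanges $K$ and $K'$. Since $A_K-A_{K'}$ goes from $m^2$ to $-m^2$, any sequence of moves contains a complex with $A_K=A_{K'}$.

Let this complex have $2a$, $2b$ and $2d$ clasps between the colors $12$, $13$ and $23$, respectively. A closed lattice path with $2p$ horizontal and $2q$ vertical steps has area at most $pq$ in absolute value, as observed in \cite{DLPP}. Indeed, it has $q$ upward steps, $q$ downward steps and width at most $p$. Write $a=a_1+a_2$ and $b=b_1+b_2$ according to the letters on $K$ and $K'$. Then
\[
A_K=A_{K'}\leq\sqrt{a_1b_1\,a_2b_2}\leq ab/4 .
\]
With $s=a+b$ and $T=a+b+d$ we obtain
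\[
3m^2\leq\frac{ab}2+d(a+b)\leq\frac{s^2}{8}+s(T-s)\leq\frac{2T^2}{7}.
\]
So the complex has at least $2T\geq\sqrt{42}\,m$ clasps.
\end{proof}

We have not determined the best constant in Theorem~\ref{thm:main}(b).

\begin{questions}
Can $C_n$ be taken independent of $n$? Does an additive bound hold when each color is a knot?
\end{questions}

\section{Controlling the clasps: the proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with a summary. The complexes $F$ and $F'$ come from homotopic maps of the link complement to a torus. A homotopy passes through unions of surfaces with arbitrarily many circles of intersection and triple points. To a union $G$ without triple points we attach a $\sim_N$-class $[G]$, by merging the surplus intersections and turning the rest into clasps. The value of $N$ needed depends only on the lengths of the words of $G$. Proposition~\ref{prop:homotopy} shows that homotopies without triple points preserve $[G]$, and this settles the case of two colors. For more colors, we construct a homotopy with short words in which each triple point travels along a single clasp and then disappears.

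Pushing along arcs comes from \cite{Co,Ci,DMO}. Tubing and maps to the torus are used to modify a single union of surfaces in \cite{AADG,DNOP}. Here we need such modifications to be independent of choices, with a bound on the clasps.

\subsection{Systems}

\begin{definition}
A \emph{system} for $L$ is a union $G$ of compact oriented surfaces $G_i$ in general position, with $\partial G_i=L_i$ and no triple points. Closed components are allowed. We require $G$ to have a \emph{rose}: a wedge of $n$ circles in $S^3-L$ whose $i$th circle meets $G$ just once, crossing $G_i$ positively.
\end{definition}

A C-complex has connected complement, so it has a rose. The operations below take place near $1$-complexes, and we always choose them to miss a rose.

Let $\Gamma_{ij}=G_i\cap G_j$, an oriented $1$-manifold, and let $\Gamma$ be the union of these. Let $p_{ij}=\#(L_i\cap G_j)$, and set
\[
\|G\|=\sum_{i<j}\max\{p_{ij},p_{ji}\},\qquad
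\omega(G)=\#\text{clasps}+2\,\#\text{ribbons}+2\,\#\text{circles}.
\]
If $r_{ij}$ counts the $i$-ribbons in $\Gamma_{ij}$, then
\[
\omega(G)=\|G\|+2e(G),\qquad\text{where}\quad
e(G)=\#\text{circles}+\sum_{i<j}\min\{r_{ij},r_{ji}\}.
\]
An \emph{enlargement} of $G$ is the result of finitely many handle attachments, along arcs whose interiors miss $G$. We call $G$ \emph{simple} if $S^3-G$ and all the $G_i-\Gamma$ are connected.

\begin{lemma}\label{lem:enlarge}
Every system has a simple enlargement. Any two enlargements of a system have a common enlargement.
\end{lemma}

\begin{proof}
The first claim is an instance of folding \cite{St}. Let $V$ be the component of $S^3-G$ containing the vertex of a rose, and $P_i$ the component of $G_i-\Gamma$ that the rose crosses. Then $V$ lies on both sides of $P_i$. If there are other components of the $G_i-\Gamma$, one of them, say $P\subset G_i$, borders $V$. Join $P$ to the corresponding side of $P_i$ by a handle through $V$. This lowers the number of components. When only the $P_i$ remain, the system is simple.

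Two single handle attachments on the same system can be made disjoint by general position, so they commute. The second claim follows by induction.
\end{proof}

By general position, the handles can be chosen to miss any given finite set of arcs. We use this without further mention.

\subsection{Cuts, resolutions and saddles}

A \emph{tether of color $i$} is an arc in $G_i$ from $L_i$ to an interior point of some $\Gamma_{ij}$, otherwise missing $\Gamma$. To \emph{cut} along it is to delete a thin neighborhood of it from $G_i$. This changes $L$ by an isotopy. A cut of color $i$ turns a circle into an $i$-ribbon, or a $j$-ribbon into two clasps. We call these cuts \emph{free}; they preserve $\omega$. A cut of color $i$ on a clasp or an $i$-ribbon splits off an $i$-ribbon and raises $\omega$ by $2$.

A \emph{ribbon birth} pushes a finger from the boundary of $G_j$ through $G_i$, and also raises $\omega$ by $2$. Any $j$-ribbon that cuts off from $G_j$ a disc with interior missing $\Gamma$ arises in this way, from the system with a neighborhood of that disc deleted.

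To \emph{resolve} $G$, pass to an enlargement without closed components. Choose disjoint tethers: one of color $i$ for each $j$-ribbon in $\Gamma_{ij}$, and one of each color for each circle. Cut along all of them. The result $\wh G$ is a C-complex with $\omega(G)$ clasps.

\begin{lemma}\label{lem:res}
Resolutions exist. Any two resolutions of $G$ or of its enlargements are related by (T0), (T1) and (T4).
\end{lemma}

\begin{proof}
In a simple enlargement each required tether exists. If two tethers cross, attach a small trivial handle at the crossing and lead one tether over it, so that the other passes beneath. For either tether, the handle can be compressed along a disc missing that tether. So the effect on either cut is a (T1) move. This lets us make tethers disjoint, and proves existence.

Handles missing the tethers commute with the cuts. By Lemma~\ref{lem:enlarge}, we may thus assume that the two resolutions use the same enlargement. By the first paragraph, we may assume that the two families of tethers are disjoint. Exchange the tethers one at a time. Cutting along all but the one being exchanged leaves a single ribbon and no circle, so each exchange is a (T4) move.
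\end{proof}

\begin{lemma}\label{lem:cut}
If $G'$ is obtained from $G$ by a cut or a ribbon birth, then $\wh G\sim_{\omega(G')}\wh{G'}$.
\end{lemma}

\begin{proof}
A free cut is part of a resolution of $G$, so $G$ and $G'$ have a common resolution. In the other cases, resolve $G$ away from the tether or finger. The same free cuts apply to $G'$, so we may assume that $G$ is a C-complex. A ribbon birth followed by a resolution is then a (T2) move.

There remains a tether $\alpha$ of color $i$ ending on a clasp $a\subset\Gamma_{ij}$; compare the splitting of a clasp in \cite[Section 4]{DMO}. Take a tether $\beta$ of color $j$ that starts beside the end of $a$ on $L_j$, runs parallel to $a$ past the end of $\alpha$, and then ends on $a$. Cutting along $\beta$ creates a $j$-ribbon that cuts a thin disc off $G_j$. Deleting that disc merely shortens $a$, so this cut is a ribbon birth. Cutting next along $\alpha$ completes a (T2) move. In the other order, the cut along $\alpha$ gives $G'$, and the cut along $\beta$ resolves its $i$-ribbon.
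\end{proof}

A \emph{bigon} is a disc with interior missing $G$, one side in $G_i$, the other side in $G_j$, and boundary meeting $\Gamma$ only in its two corners. Pushing $G_i$ across a bigon is a \emph{saddle move}. It changes $\Gamma_{ij}$ by an oriented band surgery.

\begin{lemma}\label{lem:saddle}
Let a saddle move take $G$ to $G'$. Suppose that its corners lie on components $a,a'$ of $\Gamma_{ij}$, and that $a$ has an end on $L_i$. Then $\wh G\sim_{\omega(G)+2}\wh{G'}$. If $a'$ is a circle or a $j$-ribbon, then $\wh G\sim_{\omega(G)}\wh{G'}$.
\end{lemma}

\begin{proof}
Follow $a$ from its end on $L_i$ to the first corner, and then follow the side of the bigon in $G_i$. Let $D\subset G_i$ be a disc neighborhood of this path. The move only displaces $D$, so deleting $D$ before or after the move gives the same system $G''$. At both times, $\Gamma\cap D$ consists of one arc ending on $L_i$ and one arc missing $L_i$. Deleting $D$ shortens the first, which is an isotopy, and cuts the second. Thus $G''$ is obtained from each of $G$ and $G'$ by one cut of color $i$. In $G$ this cut is on $a'$, so it is free if $a'$ is a circle or a $j$-ribbon. Apply Lemma~\ref{lem:cut} twice.
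\end{proof}

\subsection{The class of a system}

A \emph{band} is a framed arc with ends on $\Gamma_{ij}$ and interior missing $G$, which arrives at both ends from the positive side of both $G_i$ and $G_j$. Attach handles to $G_i$ and $G_j$ along two parallel copies of it. The strip between them is a bigon. The two handles followed by the saddle move form a \emph{band move}, with result $G_b$. In a simple system any two points of $\Gamma_{ij}$ are joined by a band. Bands can be made disjoint, and their moves then commute.

A band is \emph{reducing} if it joins a circle to an arc, or an $i$-ribbon to a $j$-ribbon. We say that it \emph{uses} that circle, or those two ribbons. Its move lowers $e$ by one and preserves the words. Call $G$ \emph{anchored} if every $\Gamma_{ij}$ contains an arc. A \emph{tightening} of $G$ is a system with $e=0$ obtained by handle attachments and reducing band moves. Every anchored system has one, by Lemma~\ref{lem:enlarge}.

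\begin{proposition}\label{prop:class}
Let $G$ be anchored, and let $N\geq\|G\|+2$. The resolutions of all tightenings of $G$ lie in one $\sim_N$-class, denoted $[G]$. If $\omega(G)\leq N$, this class contains $\wh G$.
\end{proposition}

\begin{proof}
If $\omega(G)\leq N$, both claims follow from Lemma~\ref{lem:res} and the last sentence of Lemma~\ref{lem:saddle}. This covers $e(G)\leq1$. Suppose $e(G)\geq2$, and argue by induction on $e$. Given two tightenings, pass to a common simple enlargement of the systems on which their first band moves are made. It then suffices to show $[G_b]=[G_{b'}]$ for disjoint reducing bands $b,b'$ on a simple $G$.

If $b$ and $b'$ use no common component, each remains reducing after the other, and $[G_b]=[G_{bb'}]=[G_{b'}]$. The same conclusion holds, in two steps, if some third reducing band uses none of the components used by $b$ or $b'$. Since $e(G)\geq2$, such a band exists when $b$ and $b'$ use the same circle or the same two ribbons.

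In the remaining case, $b$ and $b'$ use the same $i$-ribbon and different $j$-ribbons, and no third band exists. Then there are no circles, no other pair of colors contributes to $e$, and these are the only $j$-ribbons in $\Gamma_{ij}$. Thus $e(G)=2$, and $\omega(G_b)=\omega(G_{b'})\leq N$. In $G_b$ the band $b'$ joins a clasp to a $j$-ribbon, and so does $b$ in $G_{b'}$. Lemma~\ref{lem:saddle} gives $\wh{G_b}\sim_N\wh{G_{bb'}}\sim_N\wh{G_{b'}}$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $G,G'$ be anchored, with $\|G\|,\|G'\|\leq N-2$. Then $[G]=[G']$ if $G'$ is obtained from $G$ by one of the following operations:
\begin{enumerate}
\item a handle attachment, or the birth of a small sphere disjoint from $G$;
\item a saddle move;
\item a cut or a ribbon birth;
\item the birth of a small circle of intersection;
\item adding to $G_j$ the boundary of a thin tubular neighborhood of a component $K\subset L_i$, $i\neq j$, whose word is empty.
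\end{enumerate}
\end{proposition}

Operation (5) is a case of the torus sum of \cite{DNOP}.

\begin{proof}
(1) Handles preserve $[G]$ by definition. In a simple enlargement, a new sphere can be joined by a handle to the surface of its color. Up to isotopy this removes the sphere.

(2) The inverse of a saddle move is a saddle move, so assume $e(G)\leq e(G')$. We use induction on $e(G)$. If $e(G)=0$, the corners lie on arcs and Lemma~\ref{lem:saddle} applies. Otherwise, attach the same handles to both systems so that $G$ is simple. It suffices to find a band, missing the bigon, that is reducing for both.

By our inequality, the saddle either splits off a circle or exchanges the terminal points of two arcs. So points on circles of $G$ remain on circles. If $G$ has a circle, join it to a point near the end of an arc. If it has none, we need an $i$-ribbon and a $j$-ribbon of $G$ with points that stay on ribbons of the same kinds. When a circle splits off, take points near their ends. When two arcs exchange ends, there are three cases. If their initial points have the same color, take points near terminal points. If their terminal points have the same color, take points near initial points. Otherwise the saddle turns two clasps into two ribbons, since the reverse would lower $e$, and it does not involve the ribbons of $G$.

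In (3)--(5), tighten $G$ by handles and bands missing the operation, and apply the same handles and bands to $G'$. By (1) and (2), neither class changes. We may therefore assume that $e(G)=0$ and $G$ is simple. Then $\omega(G')\leq N$, and it is enough to compare resolutions. Case (3) is now Lemma~\ref{lem:cut}.

(4) Make a free cut of color $j$ on the new circle. The resulting $j$-ribbon cuts off what is left of the small disc in $G_j$. Deleting this disc gives a system isotopic to $G$. So the cut system is obtained from $G$ by a ribbon birth, and Lemma~\ref{lem:cut} applies.

(5) The torus meets $G_i$ in a circle parallel to $K$. Cut it along a short tether in the annulus between them. The resulting $i$-ribbon cuts off the rest of the annulus. Deleting this disc leaves a copy of $G$ and a disjoint torus, which bounds a solid torus missing that copy. Such a torus is a small sphere with a handle attached. Lemma~\ref{lem:cut} and (1) finish the proof.
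\end{proof}

\subsection{Homotopies, and the case of two colors}

Fix maps $\theta_i\colon S^3-L_i\to\R/\Z$ that induce the linking number with $L_i$ and are angular coordinates near $L_i$. For a smooth map $u\colon S^3\to\R^n$, set $f_i=\theta_i+u_i$ and let $G_i$ be the closure of $f_i^{-1}(0)$. By the Pontryagin--Thom construction, every system arises in this way up to isotopy. By a \emph{homotopy} we mean a path of maps $u$. Its \emph{boundary data} are the restrictions of the $u_j$ to the $L_i$ with $i\neq j$. These determine the words, whose letters are the zeros of $f_j$ on $L_i$. Since the maps $u$ form a vector space, every path of boundary data from those of $u$ to those of $u'$ extends to a homotopy from $u$ to $u'$. If $u=u'$ near a rose, the homotopy can be taken constant there.

\begin{proposition}\label{prop:homotopy}
Let a homotopy from $G$ to $G'$ have generic boundary data, have no triple points (on $L$ or elsewhere), and be constant near a rose. Suppose that its words are always those of an anchored system with $\|\cdot\|\leq N-2$. Then $[G]=[G']$.
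\end{proposition}

\begin{proof}
Perturb the homotopy to be generic, keeping these properties. The system then changes by ambient isotopy except at finitely many times; compare \cite[Proposition 4.3]{DMO}. At each exceptional time one of three things happens. A Morse critical point of $f_i$ on $G_i$, away from the other surfaces, gives operation (1) or its inverse. An interior tangency of $G_i$ and $G_j$ gives (2), (4) or an inverse. A tangency of $L_i$ and $G_j$ gives (3) or its inverse. Apply Proposition~\ref{prop:local}.
\end{proof}

We make two preparations for the proof of Theorem~\ref{thm:main}. After an isotopy, $F$ and $F'$ bound the same link. First, apply (T2) once for each pair of colors without a clasp, so that both are anchored. Let $u$ and $u'$ represent the results.

Second, we arrange that $u=u'$ near a rose. Take disjoint roses $R$ for $F$ and $R'$ for $F'$, with $R'$ missing the clasps of $F$. The restrictions of $f$ and $f'$ to $R'$ are homotopic in $(\R/\Z)^n$. The set where three coordinates vanish has codimension three, so the homotopy can be chosen to miss it. Extend it to a homotopy of $f$ without triple points, supported near $R'$, which makes $f=f'$ near $R'$. This is constant near $R$ and $L$, so it preserves $[F]$. Adding an integer vector to $u$ gives $u=u'$ near $R'$. All later homotopies are constant near $R'$.

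\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $c=0$, anchoring replaces $c$ by $2$. If $c\geq1$ and one complex has no clasps, then $c$ is even, so anchoring does not increase $c$. Thus we may assume that both complexes are anchored, and take $N=c+2$.

We change the boundary data on $L_1$ first. Cancel adjacent inverse letters until all words on $L_1$ are reduced. Let $K\subset L_1$. If $f_2|_K$ has degree $\ell\neq0$, we can make it monotone. Any two monotone real lifts of degree $\ell$ are joined linearly through maps with exactly $|\ell|$ zeros. If $\ell=0$, the word is empty, and the lift takes values between two consecutive integers. Adding to $u_2$ a bump function equal to $\pm1$ near $K$ moves it to an adjacent interval. This is operation (5) of Proposition~\ref{prop:local}. In either case we can reach the reduced data of $u'$. Then we undo the cancellations for $u'$.

Throughout this process $p_{12}\leq c$, while the words on $L_2$ are unchanged and $1\leq p_{21}\leq c$. Repeat it on $L_2$, keeping the words on $L_1$ fixed, and extend so as to end at $u'$. With two colors there are no triple points. Propositions~\ref{prop:local} and~\ref{prop:homotopy} give $[F]=[F']$, so $F\sim_{c+2}F'$ by Proposition~\ref{prop:class}.
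\end{proof}

\subsection{Triple points}

The next lemma is our only use of (T3).

\begin{lemma}\label{lem:bubble}
Let $G$ be anchored, with $N\geq\|G\|+6$. Let $a\subset\Gamma_{ik}$ be a clasp that is not the only arc of $\Gamma_{ik}$. Form $G'$ by adding to $G_j$, where $j\neq i,k$, the boundary of a thin ball around $a$, with either orientation. Then $[G']=[G]$.
\end{lemma}

\begin{proof}
Tighten $G$ by handles and bands missing the ball, joining the circles of $\Gamma_{ik}$ to another arc. As before, we may then assume $e(G)=0$. The new sphere has a left cap crossing the finger of $G_i$ and a right cap crossing the finger of $G_k$. Move the right cap to the left of the clasp, obtaining $G''$. Both $G'$ and $G''$ have $\omega=\|G\|+4$. Resolving them with the same tethers away from the clasp gives C-complexes related by (T3). Hence $[G']=[G'']$. In $G''$ the sphere bounds a ball that meets $G$ only in a strip across the finger of $G_i$. Shrinking this ball away creates neither letters nor triple points, so $[G'']=[G]$ by Proposition~\ref{prop:homotopy}.
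\end{proof}

For a map to $(\R/\Z)^n$ and a set $A$ of colors, let $Z_A$ be the locus where all coordinates in $A$ vanish. We need a standard surgery on these loci.

\begin{lemma}\label{lem:whitney}
Let $W$ be a connected oriented $d$-manifold, and let $h\colon W\to(\R/\Z)^n$ be generic and surjective on fundamental groups. Suppose that at most $k$ coordinates vanish at any point, where $k\geq3$. Let $|A|=k$ and $p,q\in Z_A$. If $d=k$ and $p,q$ have opposite signs, a compactly supported homotopy of $h$ removes them from $Z_A$. If $d=k+1$, such a homotopy changes $Z_A$ by an oriented band surgery at $p$ and $q$. The other loci $Z_{A'}$ with $|A'|=k$ are unchanged.
\end{lemma}

\begin{proof}
Let $P$ be the set of points of the torus with at least $k$ zero coordinates. Let $\Sigma\subset P$ be the open cube where exactly the coordinates in $A$ vanish. By surjectivity, we can join $p$ to $q$ by an arc $\gamma$, otherwise missing $h^{-1}(P)$, whose image is homotopic relative to its ends to a path in $\Sigma$. Since $P$ has codimension at least three, a homotopy supported near the middle of $\gamma$ and missing $P$ moves this image into a tubular neighborhood $\R^k\times\Sigma$. A ball around $\gamma$ now maps into that neighborhood. Cancellation and band surgery are framed cobordisms inside the ball. The Pontryagin--Thom construction realizes them by a homotopy within $\R^k\times\Sigma$.
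\end{proof}

For a generic homotopy, take the loci $Z_A$ in $S^3\times[0,1]$ and pass to their closures. If $|A|=4$, then $Z_A$ is a finite signed set. If $|A|=3$, it is a compact oriented $1$-manifold, whose boundary points we call \emph{events of type $A$}. An event is a commutation of two letters on a component of the third color of $A$, and its sign is determined by the boundary data. The \emph{running count} of type $A$ is the signed number of such events up to a given time. For a homotopy between two systems, its final value is zero.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
After anchoring, each complex has at most $\lambda=2c+2n(n-1)$ letters in all. Steps 1--3 construct the boundary data of a homotopy from $u$ to $u'$. Steps 4 and 5 deal with its interior.

\smallskip\noindent\emph{Step 1: short words and small running counts.}
Fix a base point on each component. Sort each word of $F$ into the form $x_1^{\ell_1}\cdots x_n^{\ell_n}$ by commutations and cancellations. This adds no letters and uses at most $\lambda^2$ events. The words of $F'$ sort to the same form, because the exponents are linking numbers.

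The real lifts of the two sets of sorted data may still differ. On a component $K$, they run through sequences of unit cubes that differ by a translation $v_K\in\Z^{n-1}$. To translate by one unit in coordinate $j$, insert a cancelling pair of letters $x_j^{\pm1}$ at the base point, carry one of them around $K$, and cancel. Let $s_{K,j}$ be the vector of signed event counts for this shift, so that the reverse shift has vector $-s_{K,j}$. The entries of $s_{K,j}$, and the partial counts during the shift, are bounded by the length of the sorted word on $K$.

Our data sort the words of $F$, perform these shifts, and unsort to reach $F'$. The final counts vanish, so the entries of $\sum v_{K,j}s_{K,j}$ are at most $2\lambda^2$ in absolute value. Order the shifts so that, as a parameter $\sigma$ runs from $0$ to $1$, the number completed of each kind stays within $1$ of $\sigma|v_{K,j}|$. Then all running counts are bounded by $3\lambda^2+(n+1)\lambda$, and there are never more than $\lambda+2$ letters.

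\smallskip\noindent\emph{Step 2: quadruple points.}
For $|A|=4$, let $q_A$ be the signed count of $Z_A$ in a generic extension. By cobordism, it depends only on the boundary data. It is unchanged by deformations of those data in which three coordinates never vanish together.

Let $A=\{i,j,k,l\}$, and choose a small disc in $L_i\times[0,1]$ on which no coordinate vanishes. Add bumps to $u_j,u_k,u_l$, creating three equal circles of zeros centered at the vertices of an equilateral triangle. Let them grow until they form a Venn diagram. All three pass through a common point exactly once. So $q_A$ changes by $\pm1$, and no other such count changes. The mirror configuration has the opposite effect.

Insert such diagrams one after another, during a pause in Step 1, until all $q_A$ vanish. This adds at most six letters at any time and at most $2$ to any running count. The running counts are now bounded by $M^2$, where $M=2\lambda+n$.

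\smallskip\noindent\emph{Step 3: pairing the events.}
We add words that store the running counts. Fix positive words $y_a$, for $-M^2\leq a\leq M^2$, running from $x_j^{2M}x_k^M$ through $y_0=x_j^Mx_k^Mx_j^M$ to $x_k^Mx_j^{2M}$, with each step replacing one $x_jx_k$ by $x_kx_j$. A \emph{register} on $L_i$ is a subword $y_ay_0^{-1}$, of length $6M$, inserted in a short interval free of other letters. Its \emph{content} is $a$. Changing the content by $1$ or $-1$ is a single event, with opposite signs in the two cases. A register of content zero is freely trivial, so it can be created or removed without events.

For each $A=\{i<j<k\}$, create at the outset a first register on $L_i$, in the letters $x_j,x_k$, and a second on $L_j$, in the letters $x_i,x_k$. Two simultaneous events of opposite signs transfer a unit between them. Perform each earlier event of type $A$ simultaneously with an event of opposite sign in a register. Use the first register unless the earlier event is on $L_i$. In that case use the second, and then transfer the unit to the first. Up to sign, the first register holds the running count, so it does not overflow and it ends at zero. We remove all registers at the end. We also include one transfer and its reverse for each $A$, so that every type occurs.

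The registers must stay clear of the moving letters. Divide time into intervals during each of which, for every color, some short arc of the link is crossed by no letter of Steps 1 and 2. Keep the registers on those arcs, and relocate them during pauses between the intervals. To relocate a register of content zero, create a new one and then remove the old one. To relocate any other, first transfer its content to its partner, and afterwards transfer it back.

A register alters two coordinates on an interval where the others do not vanish. Scaling these alterations to zero never makes three coordinates vanish together, so all $q_A$ are still zero. The events now occur in simultaneous pairs, of the same type and opposite signs, on different colors. Different pairs occur at different times. The words are always anchored, and at each event every $\Gamma_{ij}$ has at least two arcs, because of the registers. The number of letters is at most
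\begin{equation}\label{eq:letters}
\lambda+8+6M\Bigl(2\tbinom n3+1\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 4: straightening the triple locus.}
Consider a pair of events at time $t_0$ on the colors $i$ and $k$, and let $j$ be the third color of their type. After an isotopy of $L\times[0,1]$ supported near each event, we may assume that $f_j=t-t_0$ there, and that the other vanishing coordinate is independent of $t$. There are finitely many local models for this change, so it adds a number of letters bounded by an absolute constant. Extend the data to a homotopy from $u$ to $u'$, so that near these events $f_j=t-t_0$ and $f_i,f_k$ are independent of $t$.

Apply Lemma~\ref{lem:whitney} in $W=(S^3-L-\nu(R'))\times(0,1)$, where $\nu(R')$ is a small closed neighborhood of the rose. First remove all quadruple points, which is possible as $q_A=0$. The loci $Z_A$ with $|A|=3$ are then disjoint. Use band surgeries to absorb their closed components into arcs and to exchange ends, until each component is an arc $\tau$ joining two paired events.

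Each $\tau$ is homotopic in $W$, relative to its ends, to an embedded arc in its own level $t=t_0$. Homotopic $1$-manifolds in a $4$-manifold are ambient isotopic. Composing with an isotopy of $W$, we may therefore assume that each $\tau$ lies in its level.

The functions $(f_i,f_j,f_k)$ frame the normal bundle of $\tau$. The frame vector dual to $f_j$ equals $\partial/\partial t$ near both ends. Since $\pi_1(S^2)=0$, it can be deformed to $\partial/\partial t$ along all of $\tau$, relative to the ends. The other two vectors can then be made tangent to the level. By uniqueness of tubular neighborhoods, a further isotopy gives
\[
f_j=t-t_0,\qquad f_i\text{ and }f_k\text{ independent of }t
\]
on a neighborhood of $\tau$. In particular, $\tau$ is a clasp between the colors $i$ and $k$ at all times close to $t_0$.

\smallskip\noindent\emph{Step 5: crossing a triple arc.}
Let $\chi\colon S^3\to[0,1]$ be a bump function equal to $1$ near this clasp and supported in a thin ball around it. For small $\epsilon$, and $|t-t_0|\leq\epsilon$, replace $f_j$ by
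\[
f_j-(t-t_0+\epsilon)\chi .
\]
This equals $-\epsilon$ on the clasp, so the new homotopy has no triple points. After a perturbation, it has at most an absolute constant number of additional letters. It starts at the original system at time $t_0-\epsilon$. It ends at the original system at time $t_0+\epsilon$, with the sphere $\{\chi=1/2\}$ added to the surface of color $j$.

Take $N$ to be \eqref{eq:letters} plus a sufficiently large absolute constant. Proposition~\ref{prop:homotopy} and Lemma~\ref{lem:bubble} show that the systems at times $t_0-\epsilon$ and $t_0+\epsilon$ have the same class. Between these intervals there are no triple points, and Proposition~\ref{prop:homotopy} applies directly. Hence $[F]=[F']$, and so $F\sim_NF'$. For fixed $n$, both $\lambda$ and $M$ are linear in $c$. Therefore $N\leq C_n(c+1)$.
\end{proof}

\end{document}
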